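\documentclass[11pt]{article}
\usepackage{latexsym}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newenvironment{definition}{\begin{trivlist}\item[]{\bf Definition}\ }%
{\end{trivlist}}
\newenvironment{proof}{\begin{trivlist}\item[]{\bf Proof\ }}%
{\end{trivlist}}

\newcommand{\qed}{\Box}

\begin{document}

\title{A Quasipolynomial Simulation of General Resolution
by Pool Resolution and Clause Learning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We prove that every $k$-CNF formula with a resolution refutation of size~$S$
has a pool resolution refutation of size $2^{(\log S)^{O(k)}}$, where pool
resolution is taken in its original form, with degenerate inferences.
The same bound holds for the system regWRTI, and hence for non-greedy DPLL
search with clause learning and without restarts. No variables or clauses
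are added to the formula. For formulas of unbounded width we obtain the bound
$2^{S^{o(1)}}$, so none of these systems can be exponentially separated from
general resolution. For $k$-CNF formulas in which each variable has a bounded
number of occurrences, the simulation is polynomial.
\end{abstract}

\section{Introduction}

Most complete algorithms for satisfiability are built on the DPLL procedure,
with two additions. Clause learning stores consequences of the input that are
found while analyzing conflicts. Restarts discard the current partial
assignment but keep the stored clauses. A run of such an algorithm on an
unsatisfiable formula yields a resolution refutation. Pipatsrisawat and
Darwiche~\cite{PD} proved a converse: with frequent restarts and the right
choices of decision literals, clause learning polynomially simulates general
resolution. (See \cite{BKS,AFT} for related simulations.) It is a
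long-standing problem to determine how much of this power remains when
restarts are forbidden.

Two proof systems have been used to study the problem. Pool resolution was
introduced by Van Gelder~\cite{VG} and developed by Hertel, Bacchus, Pitassi
and Van Gelder~\cite{HBPvG}. The system regWRTI was introduced by Buss,
Hoffmann and Johannsen~\cite{BHJ}. In both systems a refutation is a tree, no
variable is resolved on twice along a branch, and a leaf may reuse a clause
that was derived further to the left. Both permit inferences in which the
resolution variable is missing from a premise. It is shown in~\cite{BHJ} that
regWRTI is polynomially equivalent to DPLL with clause learning and without
restarts, provided the search is {\em non-greedy}, that is, provided it may go
on branching after a conflict has appeared.

Work on whether these systems simulate general resolution has gone in two
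directions. The first treats particular formulas. Alekhnovich, Johannsen,
Pitassi and Urquhart~\cite{AJPU} and Urquhart~\cite{Urq} found formulas that
are easy for general resolution and exponentially hard for regular resolution.
These were the natural candidates for a separation. Bonet and Buss~\cite{BB}
showed that the guarded graph tautologies of~\cite{AJPU} have polynomial size
pool refutations, and raised a general simulation as a further goal. Bonet,
Buss and Johannsen~\cite{BBJ} and Buss and Ko{\l}odziejczyk~\cite{BK} then
disposed of the pebbling and Stone formulas. Each of these constructions
depends on the combinatorics of the formula at hand. More recently, Buss and
Thapen~\cite{BT} proposed a new candidate, all of whose small refutations are
highly irregular.

The second direction changes the formula. After suitable new variables and
clauses have been added, clause learning without restarts can follow any
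resolution refutation \cite{BKS,HBPvG,BHJ,BS}. Such results say little about
the original formula, since Buss and Yolcu~\cite{BY} showed that even regular
resolution simulates general resolution in this sense. For an unmodified
formula with a resolution refutation of size~$S$, the best upper bound we have
found in the literature is the bound $2^{O(S\log\log S/\log S)}$ that holds
already for tree-like resolution~\cite{BIW}.

The main result of this paper is a general simulation that leaves the formula
unchanged. For each fixed~$k$, pool resolution and regWRTI quasipolynomially
simulate general resolution on $k$-CNF formulas. On arbitrary CNF formulas they
simulate it in size $2^{S^{o(1)}}$. Thus no family of formulas separates these
systems exponentially from general resolution, in contrast with the situation
for regular resolution. On $k$-CNF formulas with a bounded number of
occurrences of each variable, the simulation is polynomial.

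The results have two limitations. We do not obtain a polynomial simulation for
all formulas. Also, our refutations make essential use of degenerate or
w-resolution inferences, and the corresponding DPLL searches are non-greedy.
We prove nothing about the stricter form of pool resolution in~\cite{BB}, which
forbids such inferences, or about solvers that must backtrack at the first
conflict.

The paper is organized as follows. Section~\ref{PrelimSect} defines the proof
systems and states the theorems. Section~\ref{MainSect} proves the two general
simulations. The proof has three ingredients. The first comes from
\cite{HBPvG,BHJ}: below a node at which some clause is already false, the tree
may contain inferences whose only purpose is to learn clauses, and
logarithmically many unused variables suffice to put these inferences in order.
In those papers the unused variables are new. The second ingredient is to take
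them from the formula itself, after eliminating them from the given refutation.
(Davis--Putnam elimination~\cite{DP} has been used to free variables of sparse
formulas for a different proof system in~\cite{DRAT}.) Eliminating a variable
can square the size, and we cannot afford this $\log S$ times. We therefore
give the eliminated variables provisional values, which are revised only when
a clause forces it. This is similar in spirit to the local search arguments of
Buss and Kraj\'{\i}\v{c}ek~\cite{BKr}. The third ingredient deals with a
circularity: the resolvents produced by the elimination must themselves be
learned before the eliminated variables become usable. We learn them by an
unbalanced branching process, whose size is bounded by the method of Clegg,
Edmonds and Impagliazzo~\cite{CEI} and Beame and Pitassi~\cite{BP}.

Section~\ref{SparseSect} gives the polynomial simulation for formulas with
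bounded occurrences, and interprets the results in terms of DPLL search.

\section{Preliminaries and main results}\label{PrelimSect}

A {\em literal} is a variable~$x$ or its negation~$\overline x$. A
{\em clause} is a set of literals, read as a disjunction, and $\Box$ is the
empty clause. A {\em CNF formula} is a set of clauses. It is a $k$-CNF if each
clause has at most $k$ literals. An {\em assignment} is a partial map from
variables to $\{0,1\}$. It {\em satisfies} a clause if it makes some literal
true, and {\em falsifies} the clause if it makes every literal false. Two
assignments are {\em compatible} if they agree wherever both are defined; we
then write $\alpha\cup\beta$ for their union. Logarithms are base~$2$.

\begin{definition}
Let $A$ and $B$ be clauses, and let $x$ be a literal with
$\overline x\notin A$ and $x\notin B$. Put
$C=(A\setminus\{x\})\cup(B\setminus\{\overline x\})$.
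\begin{description}
\item {\em Resolution.} If $x\in A$ and $\overline x\in B$, infer~$C$.
\item {\em w-resolution}~\cite{BHJ}. Infer $C$, whether or not $x\in A$ and
$\overline x\in B$.
\item {\em Degenerate resolution}~\cite{VG,HBPvG}. If $x\in A$ and
$\overline x\in B$, infer~$C$. Otherwise infer a premise that contains neither
$x$ nor~$\overline x$, using a fixed ordering of clauses to break ties.
\end{description}
A {\em resolution refutation} of~$F$ of size~$S$ is a sequence of $S$ clauses
ending with~$\Box$, each of which belongs to~$F$ or follows from two earlier
clauses by resolution.
\end{definition}

\begin{definition}
A {\em regular refutation with lemmas} of~$F$ is an ordered binary tree labeled
with clauses, with $\Box$ at the root, such that: (a)~each internal clause is
inferred from its two children; (b)~no variable is resolved on twice along a
branch; and (c)~each leaf is labeled with a clause of~$F$ or with a
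{\em lemma}, namely the label of a node that comes earlier in the postorder
traversal. A lemma is an {\em input lemma} if it is the conclusion of a subtree
in which every inference has a leaf as one of its premises. The {\em size} of
the refutation is its number of nodes.

Such a tree is a {\em degenerate pool refutation} if its inferences are
degenerate resolution inferences. It is a {\em regWRTI refutation} if its
inferences are w-resolution inferences and all its lemmas are input lemmas.
\end{definition}

Degenerate pool resolution is the system called pool resolution in
\cite{VG,HBPvG}. Our main result is the following.

\begin{theorem}\label{MainThm}
Fix $k\ge1$. If a $k$-CNF formula has a resolution refutation of size~$S$, then
it has a regWRTI refutation and a degenerate pool refutation of size
\[
2^{O((\log S)^{2k+4})}.
\]
\end{theorem}

The same construction, with one parameter chosen differently, applies to
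clauses of any width.

\begin{theorem}\label{WideThm}
If a CNF formula has a resolution refutation of size~$S$, then it has a regWRTI
refutation and a degenerate pool refutation of size
\[
2^{2^{O(\sqrt{\log S\,\log\log S})}},
\]
and hence of size $2^{S^{o(1)}}$.
\end{theorem}

By~\cite{AJPU}, the conclusion of Theorem~\ref{WideThm} is false for regular
resolution. A much simpler construction gives a polynomial bound for sparse
formulas.

\begin{theorem}\label{SparseThm}
Let $F$ be a $k$-CNF formula in which each variable occurs in at most $\Delta$
clauses. If $F$ has a resolution refutation of size~$S$, then it has a regWRTI
refutation and a degenerate pool refutation of size
$2^{O(k^2\Delta)}S^{O(k\Delta)}$.
\end{theorem}

In all three theorems, every lemma is obtained from two leaves by a single
ordinary resolution inference. In particular, the pool refutations use only
input lemmas.

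\section{Proof of the general simulations}\label{MainSect}

Fix a resolution refutation $\pi=A_1,\ldots,A_S$ of~$F$, with $S\ge2$. We may
assume that no $A_i$ contains both a variable and its negation, that every
clause except $A_S=\Box$ is used as a premise, and that $F$ consists of the
initial clauses of~$\pi$. Then $F$ has at most $S$ clauses. Each of its
variables is resolved on in~$\pi$, so the number~$n$ of variables is also at
most~$S$. Let $\lambda=\lceil\log S\rceil$.

We handle both proof systems by constructing a single kind of tree.

\begin{definition}
A {\em search tree} for~$F$ is an ordered binary tree in which each internal
node queries a variable that was not queried on the way from the root. The two
children correspond to the two values, in either order. The {\em trail} of a
node is the assignment given by the path to it. Each leaf is labeled with a
clause falsified by its trail. A {\em learning node} is an internal node whose
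children are both leaves, with labels that both mention the queried variable.
It {\em learns} the resolvent of these two labels. We require each leaf label
to belong to~$F$ or to have been learned earlier in the postorder traversal.
\end{definition}

\begin{lemma}\label{TreeLm}
If $F$ has a search tree with $s$ nodes, then it has a regWRTI refutation and a
degenerate pool refutation of size~$s$.
\end{lemma}

\begin{proof}
Label the internal nodes by applying w-resolution, or respectively degenerate
resolution, to the queried variable. We claim that each label is falsified by
the trail of its node. Suppose this holds for the children of a node that has
trail~$\tau$ and queries~$v$. The label of the child $v=0$ does not
contain~$\overline v$, and the other label does not contain~$v$, so the rule
can be applied. The conclusion contains only literals of the premises other
than $v$ and~$\overline v$, and $\tau$ makes these false. This proves the
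claim, and it follows that the root is labeled with~$\Box$. The tree is regular
by definition. At a learning node both rules give the ordinary resolvent of two
leaves, which is an input lemma.
\hfill$\qed$
\end{proof}

Search trees will be built in depth-first, left-to-right order. At each moment
there is a {\em current node}, whose subtree is to be built next. A clause is
{\em available} if it is in~$F$ or has already been learned. An assignment is
{\em blocked} if it falsifies an available clause. A blocked assignment stays
blocked, and its extensions are blocked too. A node with a blocked trail may be
made a leaf, but it does not have to be.

We use two basic operations. To {\em follow} an assignment~$\beta$, from a node
whose trail is compatible with it, means to query in turn those variables
of~$\beta$ that are not yet assigned, always taking the child that agrees
with~$\beta$ as the left child. The right children are the {\em side nodes} of
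the resulting path. They are treated after the end of the path, the deepest one
first.

For the second operation, suppose that the current trail extends~$\beta$ and
leaves $v$ unassigned, and that $\beta\cup\{v=0\}$ and $\beta\cup\{v=1\}$ are
both blocked. If $\beta$ is already blocked, make the current node a leaf.
Otherwise the two available clauses falsified by these assignments both
mention~$v$. Query~$v$ and label the two children with them. This creates a
learning node, whose resolvent is falsified by~$\beta$. In either case $\beta$
is blocked afterwards. We call this {\em executing the step} $(\beta,v)$.

The next lemma records two standard counting facts.

\begin{lemma}\label{CountLm}
{\rm (a)} For every assignment~$\rho$, some clause of~$F$ is not satisfied
by~$\rho$ and has at most $\lambda$ literals unassigned by~$\rho$.

{\rm (b)} Suppose a binary tree has depth at most~$n$, each internal node has
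one marked and one unmarked edge to its children, and each branch has at most
$p$ marked edges. Then the tree has at most $(n+1)^p$ leaves.
\end{lemma}

\begin{proof}
If (a) failed, a random total extension of~$\rho$ would falsify each clause
with probability less than $1/S$, so $F$ would be satisfiable. For~(b), a leaf
is determined by the set of depths of the marked edges on its branch.
\hfill$\qed$
\end{proof}

\begin{definition}
Let $Y$ be a set of variables. An assignment is {\em $Y$-dead} if every
extension of it that assigns all of~$Y$ is blocked.
\end{definition}

Blocked assignments are $Y$-dead, as are extensions of $Y$-dead assignments. A
node with a $Y$-dead trail can be {\em closed} by a subtree with at most
$2^{|Y|+1}$ nodes, by querying the remaining variables of~$Y$. We show next
that such a node can instead be used to carry out many independent derivations.

\begin{definition}
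Let $\tau$ be the current trail, and let $X$ be a set of variables unassigned
by~$\tau$. A {\em job} for $\tau$ and~$X$ is a sequence of steps
$(\beta_1,v_1),\ldots,(\beta_r,v_r)$ such that:
\begin{description}
\item[\rm a.] Each $\beta_i$ is compatible with~$\tau$. Each $v_i$ lies
outside~$X$ and is unassigned by both $\tau$ and~$\beta_i$.
\item[\rm b.] All the $\beta_i$ have the same restriction to~$X$.
\item[\rm c.] For each $i$ and each $b\in\{0,1\}$, the assignment
$\beta_i\cup\{v_i=b\}$ is already blocked, or extends $\beta_j$ for some $j<i$.
\end{description}
\end{definition}

\begin{lemma}\label{JobLm}
Suppose the current trail~$\tau$ is $Y$-dead. Suppose we are given jobs for
$\tau$ and~$X$ with at most $N\ge 1$ steps in total, and that each job leaves
at least $\log N$ variables of~$X$ unassigned. Then the current node can be
given a subtree of size $O(nN2^{|Y|})$, after which every assignment $\beta_i$
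in every job is blocked.
\end{lemma}

\begin{proof}
Call a total assignment to~$X$ a {\em point}. Each job is compatible with at
least $N$ points. We can therefore give each step its own point, compatible
with its job, so that no point is used twice. Rearrange the points within each
job so that they increase lexicographically.

Query the variables of~$X$ in order, with the value~$0$ on the left. Close each
node that is not on the way to a chosen point. On reaching the point of a step
$(\beta_i,v_i)$, follow~$\beta_i$, execute the step, and close the side nodes.
By~a., the trail at the end of this path extends~$\beta_i$ and leaves $v_i$
unassigned. The points are visited in lexicographic order, so by~c.\ and
induction the step can be executed. The subtree consists of at most $N$ paths
of length at most~$n$, together with the subtrees that close the nodes adjacent
to them.
\hfill$\qed$
\end{proof}

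Lemma~\ref{JobLm} performs independent derivations side by side. It does not
handle a long chain of dependent inferences that resolves on every variable.
For that we shall set aside $O(\lambda)$ variables to act as a counter, and
remove them from~$\pi$.

It may help to see first how one variable~$x$ is removed. Read $\pi$ backwards
from~$\Box$, as a procedure that queries variables and finds a falsified
initial clause. Run it with the provisional value $x=1$. If it arrives at an
initial clause $\overline x\lor C$, remember that $C$ is false, change the
provisional value to~$0$, and start again. If the second run arrives at an
initial clause $x\lor B$, then the Davis--Putnam resolvent $B\lor C$ is false.
Neither run queries~$x$. With several variables we remember a set of clauses,
and we need this set to stay small.

We now fix parameters for the general construction. They depend on an integer
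$\kappa\ge1$, which will be~$k$ in the proof of Theorem~\ref{MainThm}. Let
\[
q=3(6\lambda+5)^\kappa,\qquad L=16(q+1),\qquad N=2^{3q\lambda}.
\]
Note that $q\ge 33$. In the following definitions and in Lemmas
\ref{ElimLm}--\ref{DeadLm}, we assume given a number $h>100q\lambda$, an
assignment~$\rho^*$, and a set~$Y$ of $3\lambda+2$ variables unassigned
by~$\rho^*$, with these two properties:
\begin{description}
\item[\rm (A)] Each clause of~$\pi$ that is not satisfied by~$\rho^*$ has at
most $h/L$ literals unassigned by~$\rho^*$.
\item[\rm (B)] Each clause of~$F$ that is not satisfied by~$\rho^*$ mentions at
most $\kappa$ variables of~$Y$.
\end{description}
An assignment is {\em admissible} if it extends~$\rho^*$, assigns no variable
of~$Y$, and leaves more than $h/2$ variables unassigned.

\begin{definition}
Let $x\notin Y$ be unassigned by~$\rho^*$, and put $D_x=Y\cup\{x\}$. Relative
to~$x$, the {\em inner part} of a clause consists of its literals on variables
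of~$D_x$, and the {\em outer part} consists of its other literals.

An {\em $x$-state} is a set $\sigma\subseteq F$ such that no clause of~$\sigma$
is satisfied by~$\rho^*$, the clauses of~$\sigma$ have distinct inner parts,
and their outer parts can be falsified simultaneously. We write $\gamma_\sigma$
for the least assignment that falsifies these outer parts. The state is
{\em terminal} if its inner parts form an unsatisfiable set of clauses.
Otherwise we fix a total assignment $\alpha_\sigma$ to~$D_x$ that satisfies
them.
\end{definition}

We regard $x$ as part of the data of an $x$-state. By~(B), the clauses of~$F$
not satisfied by~$\rho^*$ have at most $3(2|Y|+1)^\kappa=q$ different inner
parts. Hence a state contains at most $q$ clauses, and the total number of
states is at most $n(S+1)^q$. Since $q\ge33$,
\begin{equation}\label{NEq}
n\,(S+1)^q\,2^{|Y|+1}\le 2^{\lambda+2q\lambda+6\lambda}\le N .
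\end{equation}
For a terminal state~$\sigma$, the union of the outer parts is a consequence
of~$F$ that avoids~$D_x$. These are the Davis--Putnam resolvents that have to
be learned in advance.

\begin{definition}
A terminal $x$-state~$\sigma$ is {\em pending} for an assignment~$\rho$ if
$\rho$ leaves $x$ unassigned, $\gamma_\sigma$ is compatible with~$\rho$, and
$\gamma_\sigma$ is not yet blocked. An admissible assignment is {\em prepared}
if no state is pending for it.
\end{definition}

A prepared assignment remains prepared as more clauses are learned. The next
lemma is the central step of the simulation. Its point is that the variables
of~$D_x$ on the trail do not occur in the clause that is finally learned.

\begin{lemma}\label{ElimLm}
Let $\rho$ be prepared, and let $x\notin Y$ be unassigned by~$\rho$. Let
$\rho'$ extend~$\rho$ by at most $\lambda$ variables, none of them in~$D_x$.
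Suppose that the current trail~$\tau$ is blocked, extends $\rho'$ only by
variables of~$D_x$, and leaves at least $2\lambda+1$ variables of~$Y$
unassigned. Then the current node can be given a subtree of size
$2^{O(q\lambda)}$, after which $\rho'$ is blocked.
\end{lemma}

\begin{proof}
Call a pair $(\sigma,i)$ {\em relevant} if $\sigma$ is a non-terminal
$x$-state, $\gamma_\sigma$ is compatible with~$\rho'$, and $A_i$ is not
satisfied by $\rho'\cup\gamma_\sigma\cup\alpha_\sigma$. Then $\alpha_\sigma$
falsifies the inner part of~$A_i$. Let $\beta_{\sigma,i}$ be the least
extension of $\rho'\cup\gamma_\sigma$ that falsifies the outer part of~$A_i$.
It assigns no variable of~$D_x$. The pair $(\emptyset,S)$ is relevant and
$\beta_{\emptyset,S}=\rho'$, so it suffices to block every $\beta_{\sigma,i}$.

We do this in passes $(s,i)$, where $0\le s\le S$ and $1\le i\le S$. The passes
are ordered by decreasing~$s$, and for equal~$s$ by increasing~$i$. Pass
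$(s,i)$ blocks $\beta_{\sigma,i}$ for all relevant pairs with $|\sigma|=s$.
There are at most $2^{2\lambda+1}$ passes. Starting at the current node, query
$2\lambda+1$ unassigned variables of~$Y$ on every branch. Assign the passes, in
left-to-right order, to the resulting nodes, and make any remaining nodes
leaves. All these nodes have blocked trails.

Consider a relevant pair $(\sigma,i)$ at the start of its pass. There are three
cases.
\begin{description}
\item[\rm (1)] $A_i$ is an initial clause. It is not satisfied by~$\rho^*$. Its
inner part is falsified by~$\alpha_\sigma$, and so differs from all the inner
parts in~$\sigma$. Thus $\sigma'=\sigma\cup\{A_i\}$ is an $x$-state,
$|\sigma'|=|\sigma|+1$, and $\beta_{\sigma,i}=\rho'\cup\gamma_{\sigma'}$. If
$\sigma'$ is terminal, then $\gamma_{\sigma'}$ is blocked because $\rho$ is
prepared. Otherwise $(\sigma',S)$ is relevant, and
$\beta_{\sigma',S}=\beta_{\sigma,i}$ was blocked in an earlier pass.
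\item[\rm (2)] $A_i$ is the resolvent of $A_a\ni v$ and $A_b\ni\overline v$,
and $v$ is assigned by $\rho'\cup\gamma_\sigma\cup\alpha_\sigma$. By symmetry,
suppose its value is~$0$. Since $A_a\subseteq A_i\cup\{v\}$, the pair
$(\sigma,a)$ is relevant and $\beta_{\sigma,i}$ extends $\beta_{\sigma,a}$. The
latter was blocked in an earlier pass.
\item[\rm (3)] $A_i$ is the resolvent of $A_a\ni v$ and $A_b\ni\overline v$,
and $v$ is not assigned by $\rho'\cup\gamma_\sigma\cup\alpha_\sigma$. Then
$v\notin D_x$, and $v$ is unassigned by $\beta_{\sigma,i}$. Both $(\sigma,a)$
and $(\sigma,b)$ are relevant. The assignments $\beta_{\sigma,i}\cup\{v=0\}$
and $\beta_{\sigma,i}\cup\{v=1\}$ extend $\beta_{\sigma,a}$ and
$\beta_{\sigma,b}$ respectively, so both are blocked.
\end{description}
Only the pairs in case~(3) require any work. The variable~$v$ depends only
on~$i$, and so is the same throughout the pass. Let $X$ be the set of variables
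outside $D_x\cup\{v\}$ that are unassigned by~$\rho'$. The trail at the node
for this pass extends $\rho'$ only by variables of~$D_x$. Hence each step
$(\beta_{\sigma,i},v)$ is by itself a job for this trail and~$X$.
By~(\ref{NEq}) there are at most $N$ such jobs. We have $|X|>h/2-4\lambda-4$.
By~(A), each $\beta_{\sigma,i}$ assigns at most $(q+1)h/L=h/16$ variables
of~$X$. As $h>100q\lambda$, more than $3q\lambda=\log N$ variables of~$X$
remain. Lemma~\ref{JobLm} therefore completes the pass with a subtree of size
$2^{O(q\lambda)}$.
\hfill$\qed$
\end{proof}

To apply Lemma~\ref{ElimLm} we need a blocked trail, and we obtain one by
falsifying a short clause. The variables of that clause are then removed one at
a time. This is the reason for allowing one arbitrary variable~$x$ in~$D_x$.

\begin{lemma}\label{FinishLm}
If the current trail~$\rho$ is prepared, then the current node can be given a
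subtree of size $2^{O(q\lambda)}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{CountLm}(a), choose $C\in F$ that is not satisfied by~$\rho$ and
has at most $\lambda$ unassigned literals. Let $\alpha$ be the least assignment
falsifying its literals on~$Y$, and let $\ell_1,\ldots,\ell_w$ be its other
unassigned literals. If there are none, put $w=1$ and let $\ell_1$ be any
unassigned literal on a variable outside~$Y$. Choose distinct variables
$y_1,\ldots,y_w\in Y$ that are not assigned by~$\alpha$. At least $2\lambda+1$
variables of~$Y$ are still unused. For $0\le j\le w$, let $\rho_j$ extend
$\rho$ by making $\ell_1,\ldots,\ell_j$ false.

Follow $\alpha$, and then follow the assignment
\[
\ell_1=0,\ \ y_1=0,\ \ \ell_2=0,\ \ y_2=0,\ \ \ldots,\ \ \ell_w=0,\ \ y_w=0
\]
in this order. The end of the path is a leaf labeled~$C$. We treat the side
nodes $y_j=1$ and $\ell_j=1$ for $j=w,w-1,\ldots,1$.

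The trail of the side node $y_j=1$ extends $\rho_j\cup\alpha$. We claim that it
is blocked when this node is reached. For $j=w$, it falsifies~$C$. For $j<w$,
the assignment~$\rho_j$ will have been blocked at the preceding stage. Apply
Lemma~\ref{ElimLm} at this node, with $\rho'=\rho_{j-1}$ and with $x$ the
variable of~$\ell_j$. Afterwards $\rho_{j-1}$ is blocked. This justifies the
claim for the next stage, and it lets us make the side node $\ell_j=1$ a leaf.

After stage $j=1$, the assignment $\rho_0=\rho$ is blocked, so the side nodes
along~$\alpha$ can be made leaves. Lemma~\ref{ElimLm} was used $w\le\lambda$
times.
\hfill$\qed$
\end{proof}

It remains to reach prepared trails. For this we need places to learn the
Davis--Putnam resolvents while $Y$ is still unassigned.

\begin{lemma}\label{DeadLm}
For every admissible~$\rho$ there is an assignment~$\delta$ to at most
$q\lambda$ variables, all outside~$Y$ and unassigned by~$\rho$, such that
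$\rho\cup\delta$ is $Y$-dead.
\end{lemma}

\begin{proof}
Call the set of literals of a clause on variables of~$Y$ its $Y$-part. Start
with $\delta=\emptyset$ and an empty list of clauses. Suppose that some total
assignment~$\alpha$ to~$Y$ satisfies the $Y$-parts of all the listed clauses.
Apply Lemma~\ref{CountLm}(a) to $\rho\cup\delta\cup\alpha$. Add the resulting
clause to the list, and extend $\delta$ so as to falsify its at most $\lambda$
unassigned literals. Repeat this as long as possible.

The $Y$-part of each new clause is falsified by~$\alpha$, so it differs from
the earlier ones. By~(B), the process stops after at most $q$ iterations. At
that point every total assignment to~$Y$ falsifies the $Y$-part of a listed
clause, and $\rho\cup\delta$ falsifies the rest of that clause.
\hfill$\qed$
\end{proof}

\begin{proof} of Theorem~\ref{MainThm}.
Let $\kappa=k$. We build a search tree for~$F$ recursively, starting at the
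root. Let $h$ be the number of variables unassigned at the current node. If
$h\le100q\lambda$, query all of them on every branch, and label each leaf with
a falsified clause of~$F$. Otherwise the node begins a {\em round}, during
which $h$ keeps its present value.

Within the round, a node with at most $h/2$ unassigned variables is an
{\em exit}, and its subtree is built by a recursive call. The only exception is
that a path begun in case~({\it iv}) below is always followed to its end, where
Lemma~\ref{JobLm} is applied. We now describe how to treat a node of the round
that is not an exit. Let $\rho$ be its trail. Some edges will be marked, for
use in the size analysis.

Call a clause of~$\pi$ {\em fat} if it is not satisfied by~$\rho$ and has more
than $h/L$ unassigned literals.
\begin{description}
\item[({\it i})] Suppose there is a fat clause. There are at most $2h$
unassigned literals, so one of them occurs in more than a $1/(2L)$ fraction of
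the fat clauses. Query its variable, and mark the edge that makes it true.
\end{description}
At the first node on a branch at which no clause is fat, let $\rho^*$ be the
trail and let $Y$ be any set of $3\lambda+2$ unassigned variables. Property~(A)
holds because no clause is fat, and (B) holds because $F$ is a $k$-CNF. We keep
$\rho^*$ and~$Y$ fixed at this node and at all its descendants in the round.
The trail~$\rho$ of each such node that we have to treat will be admissible.
\begin{description}
\item[({\it ii})] If no state is pending for~$\rho$, complete the subtree by
Lemma~\ref{FinishLm}.
\end{description}
Otherwise, take $\delta$ as in Lemma~\ref{DeadLm}. Say that a variable~$v$
assigned by~$\delta$ {\em obstructs} a pending $x$-state~$\sigma$ if $v=x$, or
if $\gamma_\sigma$ and $\delta$ give $v$ opposite values.
\begin{description}
\item[({\it iii})] Suppose some variable~$v$ obstructs at least a
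$1/(2q\lambda)$ fraction of the pending states. Query~$v$, and mark the edge
that agrees with~$\delta$. The states obstructed by~$v$ are not pending at the
end of this edge.
\item[({\it iv})] Otherwise, at least half of the pending states are not
obstructed by any variable. Follow~$\delta$, and mark the edges leading to the
side nodes. The trail $\tau=\rho\cup\delta$ at the end of the path is $Y$-dead.
We complete the subtree there, as described next, so that at least a quarter of
the pending states cease to be pending. The side nodes are then treated as
nodes of the round.
\end{description}

To finish case~({\it iv}), let $U$ be the set of variables outside~$Y$ that are
unassigned by~$\tau$. Every unobstructed state is an $x$-state for some
$x\in U$. Let $X$ consist of the $\lfloor|U|/2\rfloor$ variables $x\in U$ with
the fewest unobstructed $x$-states. At least half of the unobstructed states
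have $x\notin X$, and we form a job for each of them.

Given such an $x$-state~$\sigma$, list $D_x$ as $v_1,\ldots,v_d$. For
$j=d-1,d-2,\ldots,0$ in turn, the job has the steps
$(\gamma_\sigma\cup\alpha,\,v_{j+1})$, where $\alpha$ ranges over the total
assignments to $v_1,\ldots,v_j$. Conditions a.\ and~b.\ hold because $\sigma$
is unobstructed and $D_x$ is disjoint from~$X$. Since $\sigma$ is terminal,
$\gamma_\sigma$ together with any total assignment to~$D_x$ falsifies a clause
of~$\sigma$. This gives condition~c.\ for $j=d-1$, and for smaller~$j$ it holds
by construction. The last step of the job is $(\gamma_\sigma,v_1)$.

By~(\ref{NEq}), these jobs have at most $N$ steps in total. Also
$|U|>h/2-q\lambda-3\lambda-2$, so $|X|>h/4-q\lambda$. By~(A), each
$\gamma_\sigma$ assigns at most $qh/L<h/16$ variables of~$X$. Each job thus
leaves more than $3h/16-q\lambda>\log N$ variables of~$X$ unassigned.
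Lemma~\ref{JobLm} supplies a subtree of size $2^{O(q\lambda)}$ after which all
these assignments~$\gamma_\sigma$ are blocked. This happens before any side
node is visited. So each side node has at most $3/4$ as many pending states as
there were at the start of the path.

That completes the construction, and we turn to its size. The {\em skeleton} of
a round is the tree formed by the queries made in cases ({\it i})
and~({\it iii}) and along the paths in case~({\it iv}). Each leaf of the
skeleton is either an exit or the root of a completed subtree of size
$2^{O(q\lambda)}$. Each internal node has exactly one marked edge.

Along a branch of the skeleton, the number of fat clauses never increases. It
is at most~$S$ initially, and each marked edge from case~({\it i}) multiplies
it by at most $1-1/(2L)$. A branch therefore has at most $2L\ln S+1$ such
edges. Once $\rho^*$ and~$Y$ have been fixed, the number of pending states
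never increases either. It is at most~$N$ initially, and each marked edge from
case ({\it iii}) or~({\it iv}) multiplies it by at most $1-1/(2q\lambda)$. A
branch has at most $2q\lambda\ln N+1$ such edges. Altogether a branch has
$O(q^2\lambda^2)$ marked edges. By Lemma~\ref{CountLm}(b), the skeleton has
$2^{O(q^2\lambda^3)}$ leaves.

The number of unassigned variables is at least halved between the start of a
round and any of its exits. Hence rounds are nested at most $\lambda+1$ deep.
The base case of the recursion has size $2^{O(q\lambda)}$. It follows that the
whole search tree has size
\begin{equation}\label{SizeEq}
2^{O(q^2\lambda^4)} .
\end{equation}
For fixed~$k$ we have $q=O(\lambda^k)$, and Lemma~\ref{TreeLm} finishes the
proof of Theorem~\ref{MainThm}.
\hfill$\qed$
\end{proof}

The width of~$F$ was used only to obtain property~(B). For wider clauses,
property~(A) lets us choose $Y$ at random.

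\begin{proof} of Theorem~\ref{WideThm}.
Let $u=6\lambda+5$, and let $\kappa$ be the least positive integer such that
$u^{\kappa^2-1}\ge S$. Then $\kappa\le2+\sqrt{\lambda/\log u}$, so
\[
q=3u^\kappa=2^{O(\sqrt{\log S\,\log\log S})}.
\]
Use the construction above, with one change. When $\rho^*$ has been fixed,
choose $Y$ uniformly among the sets of $3\lambda+2$ unassigned variables. There
are more than $h/2$ unassigned variables. By~(A), a clause of~$F$ that is not
satisfied by~$\rho^*$ mentions less than a $2/L$ fraction of them. Since
$2|Y|<u$ and $L>u^\kappa$, the probability that this clause mentions more than
$\kappa$ variables of~$Y$ is at most
\[
\binom{|Y|}{\kappa+1}\left(\frac2L\right)^{\kappa+1}
\le\left(\frac{2|Y|}{L}\right)^{\kappa+1}
<u^{1-\kappa^2}\le\frac1S .
\]
As $F$ has at most $S$ clauses, some choice of~$Y$ satisfies~(B). The rest of
the proof is unchanged, and the theorem follows from~(\ref{SizeEq}).
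\hfill$\qed$
\end{proof}

\section{Sparse formulas and DPLL with clause learning}\label{SparseSect}

When the counter variables have few neighbors, they can be separated from the
rest of the formula by branching on those neighbors. No resolvents need to be
learned in advance. We keep the notation and the assumptions on $F$ and~$\pi$
from the start of Section~\ref{MainSect}.

\begin{proof} of Theorem~\ref{SparseThm}.
If $n<k+\lambda$, query all the variables. Otherwise choose a clause $C\in F$
and a set~$Z$ of $\lambda$ variables that do not occur in~$C$. Let $D$ consist
of $Z$ and the variables of~$C$. Let $F_D$ be the set of clauses of~$F$ that
mention a variable of~$D$, and let $W$ be the set of variables outside~$D$ that
occur in~$F_D$. Then $|W|\le(k-1)\Delta(k+\lambda)$.

Call a total assignment~$\delta$ to~$W$ {\em extendable} if there is a total
assignment~$\alpha_\delta$ to~$D$ such that $\delta\cup\alpha_\delta$
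satisfies~$F_D$. Fix one such $\alpha_\delta$ for each extendable~$\delta$. If
$\delta\cup\alpha_\delta$ does not satisfy~$A_i$, let $\beta_{\delta,i}$ be the
least extension of~$\delta$ that falsifies all the literals of~$A_i$ on
variables outside~$D$.

From the root, follow the assignment that falsifies~$C$. Every node below the
end of this path can be made a leaf labeled~$C$, and we do so whenever no other
instruction is given. Query all of~$Z$ on every branch. This produces at least
$S$ nodes. Below the $i$-th of them from the left, for $i\le S$, query all
of~$W$ on every branch. At the node for an extendable~$\delta$ we block
$\beta_{\delta,i}$, if it is defined, as follows.

If $A_i$ is an initial clause, then it is not in~$F_D$, because
$\delta\cup\alpha_\delta$ satisfies~$F_D$. So $\beta_{\delta,i}$ falsifies it,
and there is nothing to do. Now let $A_i$ be a resolvent on the variable~$v$.
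If $v\in D\cup W$, let $A_a$ be the premise whose literal on~$v$ is false under
$\delta\cup\alpha_\delta$. Then $\beta_{\delta,i}$ extends $\beta_{\delta,a}$,
which is already blocked. If $v\notin D\cup W$, then the two extensions of
$\beta_{\delta,i}$ to~$v$ extend the assignments belonging to the two premises,
and so are blocked. In this case follow $\beta_{\delta,i}$ and execute the step
$(\beta_{\delta,i},v)$.

At the end, $\beta_{\delta,S}=\delta$ is blocked for every extendable~$\delta$.
There remain the at most $k$ side nodes of the initial path. At each of them,
query all the remaining variables of $D\cup W$. Each resulting trail either
contains an extendable~$\delta$ or falsifies a clause of~$F_D$, so it is
blocked. The search tree has size
\[
O\bigl(S^2\,2^{|W|}+k\,2^{|D|+|W|}\bigr)\le 2^{O(k^2\Delta)}S^{O(k\Delta)},
\]
and Lemma~\ref{TreeLm} applies.
\hfill$\qed$
\end{proof}

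Finally, we return to DPLL search. Theorem~5.6 of~\cite{BHJ} turns a regWRTI
refutation of size~$s$ into a non-greedy run of DPLL with clause learning,
without restarts, in which the number of recursive calls is polynomial in~$s$.
Combining this with Theorems \ref{MainThm}--\ref{SparseThm} gives the
following.

\begin{theorem}\label{DpllThm}
Let $F$ be a CNF formula with a resolution refutation of size~$S$. For suitable
choices of decision literals and learned clauses, non-greedy DPLL with clause
learning refutes~$F$ without restarts and without preprocessing, using a number
of recursive calls that is at most
\begin{description}
\item[\rm (1)] $2^{S^{o(1)}}$ in general;
\item[\rm (2)] quasipolynomial in~$S$, if $F$ has bounded width;
\item[\rm (3)] polynomial in~$S$, if $F$ has bounded width and each variable
has a bounded number of occurrences.
\end{description}
\end{theorem}

\end{document}
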